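\documentclass[twocolumn,amssymb,amsmath,aps,floatfix,nofootinbib]{revtex4}

\begin{document}

\title{Self-normalized One-side Forward-backward Asymmetry in Top Quark Pair Production at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
At the LHC the top quark forward-backward asymmetry is diluted by gluon fusion and by the unknown direction of the quark. Existing methods need parton distributions to undo this. We normalize the one-side asymmetry to a charge-odd moment of $t\bar t$+jet events. At $O(\alpha_s^3)$ the ratio equals the undiluted $q\bar q$ asymmetry for arbitrary parton distributions, with no loss of statistical precision at leading order in $\alpha_s$. We show that the cancellation can be extended through $O(\alpha_s^4)$.
\end{abstract}

\maketitle

Top quark pair production tests both QCD and physics beyond the standard model (SM). One of its most discussed properties is the forward-backward (FB) asymmetry
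\begin{equation}
A_{\rm FB}=\frac{\sigma(\Delta Y>0)-\sigma(\Delta Y<0)}{\sigma(\Delta Y>0)+\sigma(\Delta Y<0)},
\end{equation}
where $\Delta Y=Y_t-Y_{\bar t}$. At the Large Hadron Collider (LHC) one usually measures the charge asymmetry $A_C$, in which $|Y_t|-|Y_{\bar t}|$ replaces $\Delta Y$. The Tevatron combination \cite{Tev} and ATLAS \cite{ATLAS} give
\begin{equation}
A_{\rm FB}=0.128\pm0.025,\quad A_C=0.0068\pm0.0015 .
\end{equation}
Both are compatible with the predictions at next-to-next-to-leading order (NNLO) in QCD \cite{CFM,Czakon}.

The two numbers have a common origin, the $O(\alpha_s^3)$ asymmetry of $q\bar q\to t\bar t(g)$ \cite{KR}. We write it as $\hat A(\hat s)=\hat\sigma_A/\hat\sigma_0$. Here $\hat\sigma_0$ is the Born cross section, and $\hat\sigma_A$ is the difference between the partonic cross sections for $\Delta Y>0$ and $\Delta Y<0$, with the quark moving along $+z$. The LHC value is small because most pairs come from $gg$ fusion, and because either proton can supply the quark. To reduce both dilutions, Wang, Xiao and Zhu \cite{WXZ} introduced the one-side asymmetry
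\begin{equation}
A_{\rm OFB}=\frac{\int d\sigma\,\phi\;{\rm sgn}\,\Delta Y}{\int d\sigma\,|\phi|},
\label{OFB}
\end{equation}
where $\phi={\rm sgn}\,P^z_{t\bar t}$ for $|P^z_{t\bar t}|>P^z_{\rm cut}$ and $M_{t\bar t}>M_{\rm cut}$, and $\phi=0$ otherwise. Cuts on the velocity, rapidity and transverse momentum of the pair were studied later \cite{cuts}.

Cuts reduce the dilution but do not determine what remains of it. The best existing methods, namely the collider-independent asymmetries \cite{AJ}, the projection method \cite{HN} and the CMS template fit \cite{CMS}, take it from parton distribution functions (PDFs). In this paper we propose the self-normalized one-side asymmetry $A_{\rm SOFB}$, in which both dilutions cancel. The point is that gluon radiation interference in $t\bar t$+jet events is diluted by the {\em same} factor as the inclusive asymmetry, and so can serve as its denominator.

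The construction uses several known ideas. Berge and Westhoff introduced the incline and energy asymmetries of $t\bar t$+jet events \cite{BW}, and CMS has measured both \cite{CMSj}. Our weights are optimal observables in the sense of Ref.~\cite{opt}. Trading PDFs for measured quantities order by order is the idea of the physical basis \cite{phys}. What is new, to our knowledge, is the exact normalization of the inclusive asymmetry by the jet asymmetries.

Let the incoming partons have momenta $p_a=x_1P_1$ along $+z$ and $p_b=x_2P_2$, so that $\hat s=x_1x_2s$. We write $x=(x_1,x_2)$ and $dx=dx_1dx_2$. We work in QCD with massless light quarks and stable top quarks of mass $m$. Call an event weight $w$ odd if it changes sign under $p_t\leftrightarrow p_{\bar t}$ and is blind to the flavor of the jets. Charge conjugation reverses the sign of $\hat\sigma[w]=\int d\hat\sigma\,w$ when the initial partons are replaced by their antiparticles. Hence $gg$ fusion drops out to all orders. At $O(\alpha_s^3)$ the channels $q\bar q$, $qg$ and $gq$, labeled $i=1,2,3$, give
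\begin{equation}
\int d\sigma\,w=\sum_{i=1}^3\int dx\,\ell_i(x)\,\hat\sigma_i[w].
\label{fact}
\end{equation}
With $v=\sum_q(q-\bar q)$, the luminosities are
\begin{align}
\ell_1&=\sum_q\left[q(x_1)\bar q(x_2)-\bar q(x_1)q(x_2)\right],\nonumber\\
\ell_2&=v(x_1)g(x_2),\qquad \ell_3=g(x_1)v(x_2).
\end{align}
For the three-body final states we denote the odd part of $d\hat\sigma_i$ by $F_i\,d\Phi$.

Let $R$ be the region in which the light parton, of momentum $k$, is resolved as a jet with $k_T>p_0$ and $|Y_k|<Y_0$. For each event define
\begin{equation}
\tilde x_{1,2}=(E\pm P^z)/\sqrt s,
\end{equation}
where $E$ and $P^z$ belong to the top pair together with the jet, if there is one. Then $\tilde x=x$ for two-body events and for events in $R$, and $\tilde x_{1,2}\le x_{1,2}$ otherwise.

From now on $\phi(x)$ is any smooth function, for example a smoothed form of the cuts in Eq.~(\ref{OFB}). We require only that a jet can be resolved at every point of its support. For a central jet this means $\sqrt{\hat s}>p_0+\sqrt{p_0^2+4m^2}$, about 371~GeV for $p_0=25$~GeV. A jet can then also be resolved at all larger $x_1$ and $x_2$, since the pair can absorb the extra momentum.

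Below we construct odd weights $W_i$ on $R$ that satisfy, at each such $x$,
\begin{equation}
\int_Rd\Phi\,W_iF_j=\delta_{ij}.
\label{dual}
\end{equation}
For any three functions $h_i(x)$ they define a sum over the observed jet events,
\begin{equation}
K[h_1,h_2,h_3]=\int_Rd\sigma\sum_ih_i(\tilde x)\,W_i .
\end{equation}
The new asymmetry is
\begin{equation}
A_{\rm SOFB}=\frac ND ,
\label{def}
\end{equation}
with
\begin{align}
N&=\int d\sigma\,\phi(\tilde x)\,{\rm sgn}\,\Delta Y-K[c_1,c_2,c_3],\label{N}\\
D&=K[\phi\hat\sigma_0,0,0],\label{D}
\end{align}
and
\begin{align}
c_1(x)&=\int_{\bar R}d\Phi\,F_1\,[\phi(\tilde x)-\phi(x)]\,{\rm sgn}\,\Delta Y,\nonumber\\
c_{2,3}(x)&=\int d\Phi\,F_{2,3}\,\phi(\tilde x)\,{\rm sgn}\,\Delta Y .
\label{c}
\end{align}
Here $\bar R$ is the complement of $R$. The term $c_1$ corrects for momentum carried off by unresolved gluons, and $c_{2,3}$ remove the quark-gluon channels. All three are tree-level integrals. They contain neither PDFs nor the box diagrams that are to be tested.

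Our main result is that at $O(\alpha_s^3)$, for arbitrary PDFs with $D\ne0$,
\begin{equation}
A_{\rm SOFB}=\frac{\int dx\,\phi\,\ell_1\hat\sigma_0\,\hat A(\hat s)}{\int dx\,\phi\,\ell_1\hat\sigma_0}.
\label{main}
\end{equation}
If $\phi$ selects a narrow interval of $\hat s$, then
\begin{equation}
A_{\rm SOFB}=\hat A(\hat s),
\label{narrow}
\end{equation}
whatever the PDFs, the collider energy and $P^z_{\rm cut}$. For a wide interval with $\phi\ell_1\ge0$, the value is an average of $\hat A$ over that interval, still with no dilution. For an interval of any width one also has the PDF-independent sum rule
\begin{equation}
N=K[\phi\hat\sigma_A,0,0].
\label{sum}
\end{equation}

To derive these relations we need the $F_i$, which were given by K\"uhn and Rodrigo in Eqs.~(A3) and (A13) of Ref.~\cite{KR}. Write $(ij)=2p_i\cdot p_j$, with $p_k=k$, and $M=M_{t\bar t}$. Take $d\Phi=d(tk)\,d(\bar tk)\,d\Omega/(4\pi\hat s^2)$, where $\Omega$ is the orientation of the final state. Then
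\begin{equation}
F_1=\frac{5\alpha_s^3}{54\,(ab)M^2}\left[\frac{U}{(tk)}-(t\leftrightarrow\bar t)\right],
\label{F}
\end{equation}
with
\begin{align}
U={}&\left[\frac{(at)}{(ak)}-\frac{(bt)}{(bk)}\right]T+4m^2\left[(b\bar t)-(a\bar t)\right],\nonumber\\
T={}&(at)^2+(a\bar t)^2+(bt)^2+(b\bar t)^2\nonumber\\
&+2m^2\left[(ab)+M^2\right].
\end{align}
The function $F_2$ follows from the crossing $p_b\leftrightarrow-k$, times $-3/8$ for the crossed fermion and the color average. This constant cancels in Eq.~(\ref{N}). The exchange $a\leftrightarrow b$ in $F_2$ gives $F_3$.

The initial-state collinear poles cancel between the $t$ and $\bar t$ terms \cite{KR}. What remains is $F_1=O(1/(E_kk_T))$ and $F_{2,3}=O(1/k_T)$. The measure behaves as $E_k\,dE_k\,d\Omega_k$, and $\phi(\tilde x)-\phi(x)=O(E_k)$, so the integrals in Eq.~(\ref{c}) converge. They vanish unless $x_1$ and $x_2$ are at least as large as at some point of the support of $\phi$. The weights are therefore needed only where a jet can be resolved.

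The weights exist because the $F_i$ are linearly independent on $R$. To see this, fix $p_a$, $p_b$ and a resolved $k$, and vary the top direction. Since $k_T\ne0$, the variables $\xi=(at)$ and $\zeta=(bt)$ fill an open set. Momentum conservation gives
\begin{align}
(tk)&=\xi+\zeta-M^2, & (\bar tk)&=\hat s-\xi-\zeta,\nonumber\\
(a\bar t)&=\hat s-(ak)-\xi, & (b\bar t)&=\hat s-(bk)-\zeta .
\end{align}
Thus each $F_i$ is a rational function of $\xi$ and $\zeta$, and a linear relation on $R$ would hold identically. The poles of $F_1$ lie on lines of constant $\xi+\zeta$, those of $F_2$ on lines of constant $\zeta$, and those of $F_3$ on lines of constant $\xi$.

It remains to check that the residues do not vanish. On the line $(tk)=0$, $U$ is a cubic in $\xi$ with leading coefficient
\begin{equation}
4\left[\frac1{(ak)}+\frac1{(bk)}\right]\neq0 .
\end{equation}
After crossing, the coefficient on the line $\zeta=0$ is $4[1/(bk)-1/(ab)]$. It is nonzero because $(ab)-(bk)=M^2+(ak)>0$. The same holds for $F_3$ on $\xi=0$. Each function has a pole that the other two lack, which proves their independence for all $x$, $p_0>0$ and $Y_0$ for which $R$ is not empty.

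Now choose any smooth positive function $S$ on $R$, even under $t\leftrightarrow\bar t$ and bounded away from zero and infinity. Set
\begin{equation}
G_{ij}=\int_Rd\Phi\,\frac{F_iF_j}{S},\qquad
W_i=\sum_j(G^{-1})_{ij}\frac{F_j}{S}.
\label{W}
\end{equation}
By independence the matrix $G$ is positive definite. The $W_i$ are odd and satisfy Eq.~(\ref{dual}). Since $\tilde x=x$ on $R$, Eq.~(\ref{fact}) gives
\begin{equation}
K[h_1,h_2,h_3]=\sum_i\int dx\,\ell_i\,h_i ,
\label{K}
\end{equation}
and in particular $D=\int dx\,\phi\,\ell_1\hat\sigma_0$.

For the numerator, we write $\phi(\tilde x)=\phi(x)+[\phi(\tilde x)-\phi(x)]$ in the $q\bar q$ channel. The first term multiplies the complete virtual and real asymmetry $\hat\sigma_A$. This depends only on $\hat s$, because $\Delta Y$ is invariant under longitudinal boosts. The second term vanishes for virtual corrections and on $R$, so it gives $c_1$. The other two channels give $c_2$ and $c_3$. Therefore
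\begin{equation}
\int d\sigma\,\phi(\tilde x)\,{\rm sgn}\,\Delta Y=\int dx\Big[\phi\,\ell_1\hat\sigma_A+\sum_i\ell_ic_i\Big].
\end{equation}
Subtracting Eq.~(\ref{K}) leaves $N=\int dx\,\phi\,\ell_1\hat\sigma_A$. This proves Eqs.~(\ref{main})--(\ref{sum}).

The products $c_iW_i$ do not depend on $\alpha_s$, while $\hat\sigma_0W_1\propto1/\alpha_s$. So $A_{\rm SOFB}/\alpha_s$ is a ratio of two event sums that needs no value of $\alpha_s$ and no integrated luminosity. Suppose new physics adds a flavor-universal term to $\hat\sigma_A$, of the same order as the SM one. It changes the jet cross section only at the next order in $\alpha_s$, so Eq.~(\ref{main}) measures the total asymmetry.

The PDFs can also be eliminated at $O(\alpha_s^4)$, the order of the NNLO predictions. For events with more partons, evaluate $\tilde x$ and $W_i$ with the hardest resolved jet, using $p_a=\tilde x_1P_1$ and $p_b=\tilde x_2P_2$. The weights are then infrared and collinear safe, and collinear factorization applies. Flavor symmetry and charge conjugation allow just three more luminosities,
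\begin{align}
\ell_4&=v(x_1)\Sigma(x_2),\qquad \ell_5=\Sigma(x_1)v(x_2),\nonumber\\
\ell_6&=\sum_q\left[q(x_1)q(x_2)-\bar q(x_1)\bar q(x_2)\right],
\end{align}
with $\Sigma=\sum_q(q+\bar q)$. Hence
\begin{equation}
N=\int dx\Big[\phi\,\ell_1\hat\sigma_A+\sum_{i=1}^6\ell_ir_i\Big]+O(\alpha_s^5).
\label{r}
\end{equation}
Here $\hat\sigma_A$ includes its $O(\alpha_s^4)$ term in the $\overline{\rm MS}$ scheme. The $r_i$ are finite PDF-independent functions of order $\alpha_s^4$. Like the $c_i$, they vanish unless $x$ lies at or above the support of $\phi$. We now take this support to lie where two jets can be resolved.

The new luminosities multiply tree-level four-body functions $F_4$, $F_5$ and $F_6$. Let $a_+$ and $a_-$ be the odd parts for $qq'$ and $q\bar q'$ scattering of unequal flavors. Then $F_{4,5}=(a_+\pm a_-)/2$, and $F_6$ is the interference term of identical quarks. When an outgoing quark or antiquark becomes parallel to $p_b$, $a_+$ and $a_-$ have the same collinear pole. Its azimuthal average is a splitting function times $F_2$, which is not zero. This pole is present in $F_4$ and absent in $F_5$. Along $p_a$ the roles are reversed, and $F_6$ has no single-collinear pole.

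A linear relation on the two-jet region would extend analytically to these limits, so it cannot involve $F_4$ or $F_5$. If $F_6$ vanished identically, $r_6$ would vanish with it and $\ell_6$ could be dropped. The construction of Eq.~(\ref{W}), applied to two-jet events with both jets included in $\tilde x$, therefore gives weights that subtract the terms $i=4,5,6$ in Eq.~(\ref{r}). These weights also respond to $\ell_{1,2,3}$, which only redefines $r_{1,2,3}$ at the same order. A last subtraction of $K[r_1,r_2,r_3]$ removes those terms.

Each subtraction is itself of order $\alpha_s^4$, so its error is of order $\alpha_s^5$. The same steps apply to $D$. With them, Eqs.~(\ref{main}) and (\ref{narrow}) hold up to relative corrections of order $\alpha_s^2$.

We next consider the significance. With integrated luminosity ${\cal L}$, an estimate of $\int d\sigma\,w$ has variance ${\cal L}^{-1}\int d\sigma\,w^2$. The fluctuation of $A_{\rm SOFB}$ is that of $N-A_{\rm SOFB}D$, divided by $D$. The weight in this combination is $\phi\,{\rm sgn}\,\Delta Y$ plus terms of order $\alpha_s^0$ that act only on $R$, where the cross section is $O(\alpha_s^3)$. Let $B(x)$ be the Born cross section per unit $dx$, including $gg$ fusion. At fixed $p_0$ and $\phi$,
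\begin{equation}
(\delta A_{\rm SOFB})^2=\frac{\int dx\,\phi^2B}{{\cal L}\left(\int dx\,\phi\,\ell_1\hat\sigma_0\right)^2}\,[1+O(\alpha_s)].
\label{err}
\end{equation}
The leading term is the error on $\hat A$ that the same events would give if the PDFs were known exactly. For step cuts it corresponds to the significance $\sqrt{\cal L}\,\sigma^A/\sqrt\sigma$ of Ref.~\cite{WXZ}, and for $\phi\propto\ell_1$ it is the error of Ref.~\cite{HN}. By the Cauchy--Schwarz inequality it is smallest for $\phi\propto\ell_1\hat\sigma_0/B$.

Likewise, the best $S$ is the charge-even density of the jet events. Any other odd weight obeying Eq.~(\ref{dual}) differs from $W_i$ by a function $\delta W$ orthogonal to all $F_j$. Then $\int d\Phi\,SW_i\,\delta W=0$, and the variance can only grow. PDFs may thus be used to choose $\phi$ and $S$. A wrong choice costs precision but does not bias Eq.~(\ref{narrow}).

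The $O(\alpha_s)$ term in Eq.~(\ref{err}) need not be small, and we estimate it for soft gluons and small top velocity $\beta$. Let ${\bf n}$ be the top direction and $\theta$ the polar angle of the gluon in the partonic frame. Write the emission probability as $e\,(\alpha_s/4\pi^2)\,d\Omega_k\,dE_k/E_k$. Equation~(\ref{F}) gives
\begin{equation}
e_{\rm odd}=-\frac{10}{3}\,\beta\,\frac{n_z-\cos\theta\;{\bf n}\cdot\hat{\bf k}}{\sin^2\theta},
\end{equation}
which is the incline correlation of Ref.~\cite{BW}. As a check, its angular integral is $-(10\alpha_s/3\pi)\beta n_z$ per unit $\ln E_k$. This cancels the cutoff dependence of the virtual and soft terms in Eq.~(A5) of Ref.~\cite{KR}.

The even part is $e_{\rm even}=4C/\sin^2\theta-C_{t\bar t}\le12/\sin^2\theta$, where $C$ and $C_{t\bar t}$ are the Casimir invariants of an incoming parton and of the pair. Averaged over ${\bf n}$, the ratio $e_{\rm odd}^2/e_{\rm even}$ is therefore at least $25\beta^2/81$. Only $G_{11}$ contains the soft logarithm $L=\ln(E_{\rm max}/p_0)$, so projecting out $F_2$ and $F_3$ does not change its coefficient. In a small bin of $x$, for large $Y_0$ and to leading logarithmic accuracy,
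\begin{equation}
\frac{(D/\delta D)^2}{(N/\delta N)^2}\gtrsim\frac{25\,\alpha_s\beta^2L}{81\pi\hat A^2}.
\end{equation}
For $\alpha_s=0.11$, $\beta^2=0.5$, $L=1$ and $\hat A=0.07$, the right side is 1.1. This suggests that $D$ is measured about as well as $N$, and that the error on the ratio roughly doubles. These inputs stretch both approximations, so the number is only an estimate.

Let us compare $A_{\rm SOFB}$ with the earlier observables. First, it is undiluted at every $P^z_{\rm cut}$. Without cuts, Ref.~\cite{WXZ} finds $A_{\rm OFB}=0.58\%$ at 14~TeV. The partonic asymmetry is about ten times larger: Ref.~\cite{KR} gives 6--8.5\% for a closely related definition.

Second, a lowest-order charge-even denominator cannot do the same job. Take a bin in which $x_1$ and $x_2$ lie in disjoint intervals. Replace $q$ by $q+\epsilon\bar q$ on the first interval and by $q-\epsilon\bar q$ on the second. The sum $q(x_1)\bar q(x_2)+\bar q(x_1)q(x_2)$ is unchanged, and so is every $O(\alpha_s^2)$ distribution in the bin. But $\ell_1$ changes by $2\epsilon\sum_q\bar q(x_1)\bar q(x_2)$. Such data cannot fix the dilution, which Refs.~\cite{AJ,HN,CMS} must therefore import. The ratio of the lepton and top asymmetries \cite{lep} does have an odd denominator, but the overall size of $\hat A$ cancels in it as well.

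Third, the comparison with the Tevatron is direct. The derivation holds unchanged with antiproton densities for the second beam, so Eq.~(\ref{narrow}) is the same function at both colliders, hard radiation and $qg$ scattering included. By contrast, the asymmetry fitted by CMS is 6.3\% in its $p\bar p$ simulation and 3.1\% in its $pp$ simulation \cite{CMS}.

To summarize, we have normalized the one-side asymmetry to a charge-odd moment of $t\bar t$+jet events [cf.\ Eqs.~(\ref{def})--(\ref{c}) and (\ref{W})]. Gluon fusion, the wrong-direction events and the $qg$ channel cancel at $O(\alpha_s^3)$, leaving the partonic asymmetry with no PDF input. The gain is in the size and PDF independence of the observable. Its statistical precision matches that of a measurement with known PDFs only at leading order. The results are at parton level, and they do not cover electroweak terms or the region just above threshold. We have shown that the $O(\alpha_s^4)$ subtractions exist but have not evaluated them. An analysis of data will need them, since $t\bar t$+jet asymmetries can receive large corrections \cite{DUW}.

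\end{document}
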